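\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[textwidth=16cm,textheight=22cm,marginratio=1:1]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}

\title[The Neumann game in nonsmooth domains]{The Neumann game for fully nonlinear parabolic equations in nonsmooth domains and without a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

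\begin{document}

\begin{abstract}
We study the deterministic two-person game that Daniel, following Kohn and Serfaty, associated with the Neumann problem for a fully nonlinear parabolic equation. We characterize the bounded domains in which the relaxed limits of its value functions are always viscosity sub and supersolutions. These include the $C^1$ domains, the convex domains, the planar Lipschitz domains and the Lipschitz domains with constant less than $1$. The constant $1$ is not allowed in dimension three or more. We then prove that the value functions converge at every point, with no comparison principle, if the nonlinearity is continuous and nondecreasing in $u$ and the parameters of the game vary slowly. In $C^1$ and convex domains the limit is the minimal viscosity supersolution.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the deterministic game by which Daniel \cite{D} interprets the final-value problem
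\begin{equation}\label{pde}
\begin{cases}
-u_t+f(t,x,u,Du,D^2u)=0 & \text{in } \Omega\times[0,T),\\
\partial u/\partial n=h & \text{on } \partial\Omega\times[0,T),\\
u(\cdot,T)=g & \text{on } \oO .
\end{cases}
\end{equation}
It is the game of Kohn and Serfaty \cite{KS} with one more rule: a position which leaves $\oO$ is projected back, and the score is corrected by $h$ times the length of the projection.

The main parabolic result of \cite{D} (Theorem 2.4 in the arXiv version) says that the upper and lower relaxed limits of the value functions are a viscosity subsolution and a viscosity supersolution of \eqref{pde}. It requires a $C^2$ domain with uniform interior and exterior balls, and a function $f$ which is locally Lipschitz and of polynomial growth in $(Du,D^2u)$. Convergence of the value functions is obtained only when a comparison principle is available. The case of $C^{1,1}$ domains is left open there.

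We keep the rules of the game and improve this theorem in two ways.

First, we find the exact condition on a bounded domain under which the theorem holds. We call such domains \emph{tame}. They include all $C^1$ domains, all convex domains, all Lipschitz domains in the plane, and all Lipschitz domains with constant less than $1$. Unbounded domains with uniform interior and exterior balls are also covered, which settles the $C^{1,1}$ question. The Lipschitz and polynomial growth hypotheses on $f$ are dropped. One might hope that every Lipschitz domain is tame. This is false in dimension $N\ge3$, already for the constant $1$.

Second, we remove the comparison principle. Let $f$ be nondecreasing in $u$. In every bounded tame domain the value functions converge at every point to a viscosity solution, provided the parameters of the game vary slowly enough. In $C^1$ and convex domains the condition on the parameters is explicit, and the limit is the minimal viscosity supersolution. Examples show that comparison can fail in this setting, and that some restriction on the parameters is necessary.

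Deterministic games for second order equations go back to \cite{KS0,KS}. Giga and Liu \cite{GL} treated the Neumann problem for curve shortening by a billiard dynamics, and Hamamuki and Liu \cite{HL} extended the approach of \cite{KS,D} to nonlinear dynamic boundary conditions. Among stochastic games, Han \cite{Han} studies a Robin problem for the normalized $p$-Laplacian in $C^{1,1}$ domains. The usual route to convergence is the method of Barles and Souganidis \cite{BS}. It rests on a comparison principle, also in its recent form \cite{TRR}. We use it for the relaxed limits only. For a particular Aronsson equation, Yu \cite{Yu} showed that a tug-of-war game selects the minimal solution. We know of no such result for the games of \cite{KS,D}.

Several of our tools have known models. Functions with positive normal derivative are used for reflected diffusions in \cite{LS} and for stability in \cite{D}. Set-valued boundary conditions in nonsmooth domains appear in \cite{DI}. Proposition~\ref{arc} is close in spirit to the construction of Lyapunov functions for cone fields \cite{FS,BeS}. Lemma~\ref{refine} doubles a variable as in \cite{CL}. The idea that a supremum of classical subsolutions lies below every supersolution, used in Section~\ref{s:min}, comes from Perron's method \cite{I}.

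The paper is organized as follows.
\begin{itemize}
\item Section~\ref{s:game} presents the game and states the main results.
\item Section~\ref{s:conv} identifies the relaxed limits. It relies on the consistency and stability results of Sections~\ref{s:cons} and~\ref{s:stab}. The necessity of tameness is also proved in Section~\ref{s:stab}.
\item Section~\ref{s:nocomp} proves convergence without a comparison principle.
\item Section~\ref{s:tame} gives geometric criteria for tameness, and Section~\ref{s:ex} contains the counterexamples.
\end{itemize}

\textbf{Notation.} A domain is a nonempty connected open set $\Omega\subset\R^N$, which we always assume to be the interior of its closure. We write $\mathcal S^N$ for the symmetric matrices, and $\norm{\cdot}$ for the operator norm of a matrix or the sup norm of a function. For $y\in\R^N$, $\Pi(y)$ is the set of points of $\oO$ nearest to $y$. Let $\cN$ be the closure of the set of pairs
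\[
\Big(x,\frac{y-x}{|y-x|}\Big),\qquad y\notin\oO,\quad x\in\Pi(y).
\]
For $x\in\partial\Omega$, the set $\cN(x)=\{\nu:(x,\nu)\in\cN\}$ of \emph{limiting unit normals} is compact and nonempty. In a $C^1$ domain it consists of the outward normal $n(x)$ alone.

A domain is \emph{Lipschitz with constant $L$} if near each boundary point it is, in suitable orthonormal coordinates, the region above the graph of an $L$-Lipschitz function. Following \cite{ADT}, a bounded domain is \emph{subsmooth} if there is a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{subsmooth}
(y-x)\cdot\nu\le|y-x|\,\omega(|y-x|)\qquad\text{for } (x,\nu)\in\cN,\ y\in\oO.
\end{equation}
Bounded $C^1$ domains and bounded convex domains are Lipschitz and subsmooth.

We end with our hypotheses on the data. The functions $g$ and $h$ are bounded and continuous. The function $f$ is continuous on $[0,T]\times\oO\times\R\times\R^N\times\mathcal S^N$, and:
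\begin{itemize}
\item $f$ is degenerate elliptic, that is,
\begin{equation}\label{ell}
f(t,x,z,p,\Gamma_1)\le f(t,x,z,p,\Gamma_2)\qquad\text{if }\Gamma_1\ge\Gamma_2;
\end{equation}
\item there are nondecreasing functions $a,b:[0,\infty)\to[1,\infty)$, of arbitrary growth, such that
\begin{equation}\label{growth}
|f(t,x,z,p,\Gamma)|\le(1+|z|)\big(a(|p|)+b(\norm\Gamma)\big).
\end{equation}
\end{itemize}
Condition \eqref{growth} only says that $f$ grows at most linearly in $z$ when $(p,\Gamma)$ stays bounded. This is also assumed in \cite{D}.

\section{The game}\label{s:game}

\subsection{Rules and value functions}

The game has a time step $\tau=\eps^2$ and three positive parameters $\delta,P,R$. It is played at the \emph{grid times} $T-j\tau\in[0,T]$. Its state is a position $x\in\oO$ and a debt $z\in\R$. A round at a grid time $t<T$ goes as follows.
\begin{enumerate}
\item Helen chooses a \emph{control} $(p,\Gamma)\in\R^N\times\mathcal S^N$ with $|p|\le P$ and $\norm\Gamma\le R$.
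\item Mark chooses a \emph{move} $(w,x')$ with $|w|\le\delta$ and $x'\in\Pi(x+w)$. We always write $d=|x+w-x'|$. Note that $d\le|w|$.
\item The new position is $x'$ and the new debt is
\begin{equation}\label{debt}
z'=z+p\cdot w+\tfrac12\langle\Gamma w,w\rangle+\tau f(t,x,z,p,\Gamma)-d\,h(x').
\end{equation}
The last term is zero if $d=0$. If $d>0$, then $x'\in\partial\Omega$.
\end{enumerate}
When the nearest point is unique, these are the rules of \cite{D}. Helen's value is defined by
\[
U^\eps(x,z,T)=g(x)-z,\qquad U^\eps(x,z,t)=\sup_{(p,\Gamma)}\ \inf_{(w,x')}U^\eps(x',z',t+\tau).
\]
As in \cite{KS,D} we set
\[
u^\eps(x,t)=\sup\{z:U^\eps(x,z,t)\ge0\},\qquad v^\eps(x,t)=\inf\{z:U^\eps(x,z,t)\le0\}.
\]
Clearly $v^\eps\le u^\eps$. We extend both functions to all $t\in[0,T]$ by using their values at the first grid time not smaller than $t$. Their relaxed limits are
\[
\ou(x,t)=\limsup_{\eps\to0,\ (y,s)\to(x,t)}u^\eps(y,s),\qquad
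\uv(x,t)=\liminf_{\eps\to0,\ (y,s)\to(x,t)}v^\eps(y,s).
\]

\begin{lemma}\label{dpp}
The supremum and the infimum defining $U^\eps$ are attained. Moreover, for a grid time $t<T$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $z=u^\eps(x,t)$ is finite, there is a control such that $z'\le u^\eps(x',t+\tau)$ for every move;
\item if $z=v^\eps(x,t)$ is finite, for every control there is a move such that $z'\ge v^\eps(x',t+\tau)$;
\item $u^\eps$ does not decrease when $P$ or $R$ increases, or when $\delta$ decreases;
\item if $f$ is nondecreasing in $z$, then $u^\eps=v^\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moves from $x$ form a compact set which has a closed graph in $x$, and $z'$ is continuous in all its arguments. By backward induction, $U^\eps(\cdot,\cdot,t)$ is therefore locally bounded, lower semicontinuous, and continuous in $z$ locally uniformly in $x$. So the infimum is attained. It depends continuously on $(p,\Gamma)$, so the supremum is attained too.

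By continuity in $z$ we have $U^\eps(x,z,t)\ge0$ in (i) and $U^\eps(x,z,t)\le0$ in (ii). Both claims then follow from the definitions. Claim (iii) holds for $U^\eps$ by induction, hence for $u^\eps$. For (iv), induction shows that $U^\eps(x,z,t)+z$ is nonincreasing in $z$. Thus $U^\eps(x,\cdot,t)$ has exactly one zero.
\end{proof}

The parameters may depend on $\eps$, and $\eps$ may tend to $0$ along a sequence.

\begin{Def}
The parameters are \emph{admissible} if, as $\eps\to0$, we have $P,R\to\infty$ and
\begin{equation}\label{adm}
\delta(P+R)\to0,\qquad \tau\sup_{1\le s\le2P}\frac{a(s)}s=o(\delta),\qquad \tau\sup_{1\le s\le 2R}\frac{b(s)}s=o(\delta^2).
\end{equation}
\end{Def}

Admissibility implies $\tau=o(\delta^2)$ and $\tau(a(P)+b(R))\to0$. Admissible parameters always exist: take $\delta=\eps^{1-\alpha}$ with $0<\alpha<1$, and let $P,R$ grow slowly. In \cite{D} one has $a(s)=C(1+s^{q_0})$ and $b(s)=C(1+s^{r_0})$ with $q_0,r_0\ge1$, and the parameters are the powers
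\begin{equation}\label{powers}
\delta=\eps^{1-\alpha},\qquad P=\eps^{-\beta},\qquad R=\eps^{-\gamma},\qquad \alpha,\beta,\gamma>0.
\end{equation}
Then \eqref{adm} reads $\alpha+\beta<1$, $\alpha+\gamma<1$, $\beta(q_0-1)<1+\alpha$ and $\gamma(r_0-1)<2\alpha$. These four inequalities are among those required in \cite{D}. The further requirement $\alpha<1/3$ is not needed here.

\subsection{Main results}

Viscosity solutions are defined in Section~\ref{s:def}. In $C^1$ domains the definition is the usual one.

\begin{Def}\label{deftame}
A domain $\Omega$ is \emph{tame} if for every $\eta>0$ there are constants $C,\delta_0>0$ and functions $\psi:\oO\to[0,\eta]$ and $q:\oO\to\R^N$, with $|q|\le C$, such that
\begin{equation}\label{tame}
\psi(x')+|x+w-x'|\le\psi(x)+q(x)\cdot w+C|w|^2
\end{equation}
for all $x\in\oO$, $|w|\le\delta_0$ and $x'\in\Pi(x+w)$.
\end{Def}

\begin{theorem}\label{thA}
\begin{enumerate}[label=\textup{(\roman*)}]
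\item Let $\Omega$ be tame and let the parameters be admissible. Then $u^\eps$ and $v^\eps$ are uniformly bounded for small $\eps$. Their relaxed limits $\ou$ and $\uv$ are respectively a viscosity subsolution and a viscosity supersolution of \eqref{pde}, and both equal $g$ at time $T$. If \eqref{pde} has a comparison principle for bounded sub and supersolutions, then $u^\eps$ and $v^\eps$ converge locally uniformly to its unique bounded solution.
\item Let $\Omega$ be bounded and not tame, and take $f=0$, $g=0$, $h=-1$. Then there are admissible parameters for which $\uv$ is not a supersolution: $\uv(x_0,T)<g(x_0)$ at some point $x_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thB}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A domain, bounded or not, which satisfies the uniform interior and exterior ball conditions is tame.
\item A bounded Lipschitz domain is tame in each of the following cases: \textup{(a)} it is subsmooth, for instance $C^1$ or convex; \textup{(b)} it is a polyhedron; \textup{(c)} its Lipschitz constant is less than $1$; \textup{(d)} $N=2$.
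\item For every $N\ge3$ there is a bounded Lipschitz domain with constant $1$ which is not tame.
\end{enumerate}
\end{theorem}

Theorems \ref{thA}(i) and \ref{thB}(i) together contain \cite[Theorem 2.4]{D}. The next two results use no comparison principle. We write $u^*$ for the upper semicontinuous envelope of $u$.

\begin{theorem}\label{thC}
Let $\Omega$ be bounded and tame, and let $f$ be nondecreasing in $z$. There are a function $\kappa(\eps)\to\infty$ and a bounded function $u$ with the following property. For all admissible parameters such that
\begin{equation}\label{kappa}
\max(P,R,\delta^{-1/2})\le\kappa(\eps),
\end{equation}
we have
\begin{equation}\label{concl}
u^\eps=v^\eps\to u\ \text{ at every point of }\oO\times[0,T],\qquad \uv=u,\qquad \ou=u^*.
\end{equation}
Such parameters exist. In particular $u$ is a supersolution and $u^*$ is a subsolution of \eqref{pde}, and the convergence is uniform if $u$ is continuous.
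\end{theorem}

In subsmooth domains we can identify the limit and make the restriction explicit. Enlarge $\omega$ in \eqref{subsmooth} so that $\omega(s)\ge s$ and $\omega$ is a modulus of continuity of $h$. Let $Z(M)$ be the set of arguments $(t,x,z,p,\Gamma)$ with $|z|\le M$, $|p|\le2P$ and $\norm\Gamma\le2R$. Let $\osc(M,\eta)$ be the largest difference between the values of $f$ at two points of $Z(M)$ whose five components each differ by at most $\eta$.

\begin{theorem}\label{thD}
Let $\Omega$ be a bounded subsmooth Lipschitz domain, and let $f$ be nondecreasing in $z$. Then \eqref{pde} has a minimal viscosity supersolution $u$. Suppose that $P,R\to\infty$ and that, for some $\eta=\eta_\eps\to0$,
\begin{equation}\label{slow}
(P+R)\,\omega(\delta)=o(\eta),\qquad \tau\big(a(2P)+b(2R)\big)=o(\eta\delta^2),\qquad \osc(M,\eta)\to0\ \text{ for every }M.
\end{equation}
Then \eqref{concl} holds.
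\end{theorem}

\begin{remark}\label{rem}
Condition \eqref{slow} implies admissibility. Given any $\delta\to0$ with $\tau=o(\delta^2)$, put $\eta=(\omega(\delta)+\tau/\delta^2)^{1/2}$. Then \eqref{slow} holds for fixed $P$ and $R$. By a diagonal argument, it holds whenever $P$ and $R$ grow slowly enough.

Now suppose that $\omega(s)=Cs^\mu$, that $a$ and $b$ grow polynomially, and that $\osc(M,\eta)\le C_M(P+R)^m\eta^\mu$ for some $\mu\in(0,1]$ and $m\geq0$. Then the powers \eqref{powers} satisfy \eqref{slow} for every $\alpha\in(0,1)$ and all small $\beta,\gamma$. It suffices to take $\eta=\eps^c$ with $0<c<\min(\mu(1-\alpha),2\alpha)$.
\end{remark}

Section~\ref{s:ex} shows that the limit can be discontinuous. It also shows that \eqref{kappa} and \eqref{slow} cannot be replaced by admissibility alone. In tame domains which are not subsmooth we do not claim that the limit is the minimal supersolution. We do not treat the stationary problem of \cite{D}.

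\section{Convergence}\label{s:conv}

\subsection{Viscosity solutions}\label{s:def}

Test functions are smooth in $\R^N\times\R$, and local extrema are taken relative to $\oO\times[0,T]$.

\begin{Def}
A real-valued upper semicontinuous function $u$ on $\oO\times[0,T]$ is a \emph{viscosity subsolution} of \eqref{pde} if $u(\cdot,T)\le g$ and the following holds. Whenever $u-\phi$ has a local maximum at $(x,t)$ with $t<T$, either
\[
-\phi_t+f(t,x,u,D\phi,D^2\phi)\le0\quad\text{at }(x,t),
\]
or $x\in\partial\Omega$ and $D\phi(x,t)\cdot\nu\le h(x)$ for some $\nu\in\cN(x)$. \emph{Supersolutions} are defined in the same way, with lower semicontinuous functions, local minima, and the three inequalities reversed.
\end{Def}

\subsection{Proof of Theorem \ref{thA}(i)}

The bounds and the final condition are given by Proposition~\ref{stab}.

Let $\ou-\phi$ have a local maximum at $(x_0,t_0)$ with $t_0<T$. We may assume that it is strict. We may also assume that $D\phi(x_0,t_0)\cdot\nu>h(x_0)$ for all $\nu\in\cN(x_0)$ if $x_0\in\partial\Omega$. As in \cite{BS}, along a sequence $\eps\to0$ there are grid points $(x,t)\to(x_0,t_0)$ with two properties. First, $z=u^\eps(x,t)\to\ou(x_0,t_0)$. Second, $u^\eps-\phi\le(u^\eps-\phi)(x,t)+\eps^3$ at all grid points of a fixed neighborhood of $(x_0,t_0)$.

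Fix $\eta\in(0,1]$. Put $q=D\phi(x,t+\tau)$ and $X=D^2\phi(x_0,t_0)+\eta I$. Let $(p,\Gamma)$ be the control given by Lemma~\ref{dpp}(i). By Lemma~\ref{bdry} and Taylor's formula, every move satisfies
\begin{align*}
p\cdot w+\tfrac12\langle\Gamma w,w\rangle+\tau f(t,x,z,p,\Gamma)
&\le\phi(x',t+\tau)+d\,h(x')-\phi(x,t)+\eps^3\\
&\le\phi(x+w,t+\tau)-\phi(x,t)+\eps^3\\
&\le q\cdot w+\tfrac12\langle Xw,w\rangle+\tau\phi_t(x_0,t_0)+o(\tau).
\end{align*}
Choosing $w$ as in Proposition~\ref{cons}, we get
\[
\min_{|p'-q|\le\eta}f(t,x,z,p',X+\eta I)\le\phi_t(x_0,t_0)+o(1).
\]
Letting $\eps\to0$ and then $\eta\to0$ gives the subsolution inequality.

Now let $\uv-\phi$ have a strict local minimum at $(x_0,t_0)$ with $t_0<T$, and suppose that $D\phi(x_0,t_0)\cdot\nu<h(x_0)$ for all $\nu\in\cN(x_0)$ if $x_0\in\partial\Omega$. Choose almost minimizing grid points $(x,t)$ in the same way, and put $z=v^\eps(x,t)$. Apply Lemma~\ref{dpp}(ii) to the control $p=D\phi(x,t+\tau)$, $\Gamma=D^2\phi(x_0,t_0)-\eta I$. For the resulting move, the reversed chain of inequalities gives
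\[
f(t,x,z,p,\Gamma)\ge\phi_t(x_0,t_0)+o(1).
\]
The supersolution inequality follows.

Finally, a comparison principle gives $\ou\le\uv$. Hence $\ou=\uv$ and the convergence is locally uniform. \qed

\section{Consistency}\label{s:cons}

At the boundary we do not compute optimal strategies. The following sign information is enough, and it holds in every domain.

\begin{lemma}\label{bdry}
Let $\phi$ be smooth. Suppose that either $x_0\in\Omega$, or $D\phi(x_0,t_0)\cdot\nu>h(x_0)$ for all $\nu\in\cN(x_0)$. If $(x,t)$ is close to $(x_0,t_0)$ and $\delta$ is small, then every move from $x$ satisfies
\[
\phi(x',t)+d\,h(x')\le\phi(x+w,t).
\]
The same statement holds with both inequalities reversed.
\end{lemma}

\begin{proof}
There is nothing to prove if $d=0$. Otherwise $x+w=x'+d\nu$ with $(x',\nu)\in\cN$, and $x'$ is close to $x_0$. Since $\cN$ is closed, $\nu$ is close to $\cN(x_0)$. Hence $D\phi(\cdot,t)\cdot\nu>h(x')$ on the segment from $x'$ to $x+w$. Integrate along this segment.
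\end{proof}

The interior estimate is a version of \cite[Lemma 4.1]{KS} which needs no regularity of $f$.

\begin{prop}\label{cons}
Let the parameters be admissible, and let $L\ge1$ and $\eta\in(0,1]$. The following holds for all small $\eps$, uniformly in $(t,x)$ and in $|z|,|q|,\norm X\le L$. For every control $(p,\Gamma)$ there is $w$ with $|w|\le\delta$ such that
\begin{equation}\label{conseq}
(p-q)\cdot w+\tfrac12\langle(\Gamma-X)w,w\rangle+\tau f(t,x,z,p,\Gamma)\ge\tau\min_{|p'-q|\le\eta}f(t,x,z,p',X+\eta I).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho=|p-q|$, and let $\lambda$ be the positive part of the largest eigenvalue of $\Gamma-X$. Thus $\Gamma\le X+\lambda I$. If $\rho\le\eta$ and $\lambda\le\eta$, take $w=0$ and use \eqref{ell}.

Otherwise, put $\tilde\rho=\rho$ if $\rho>\eta$ and $\tilde\rho=0$ if not. Then $A=\max(\delta\tilde\rho,\delta^2\lambda)\ge\eta\delta^2$. The sum of the first two terms in \eqref{conseq} can be made at least $A/2$. Indeed, if $A=\delta^2\lambda$, take a top eigenvector $w$ of length $\delta$ with $(p-q)\cdot w\ge0$. If $A=\delta\tilde\rho$, take $w=\delta(p-q)/\rho$ and use $\delta(R+L)\le\eta<\rho$.

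For small $\eps$ we have $L+\rho\le2P$ and $L+\lambda\le2R$. By \eqref{ell}, \eqref{growth} and \eqref{adm},
\[
\tau f(t,x,z,p,\Gamma)\ge-\tau(1+L)\big(a(L+\rho)+b(L+\lambda)\big)\ge-o(1)\big(\delta\tilde\rho+\delta^2(1+\lambda)\big)\ge-A/4 .
\]
Here we used $\tau a(L+\rho)=O(\tau)=o(\delta^2)$ when $\tilde\rho=0$. So the left-hand side of \eqref{conseq} is at least $\eta\delta^2/4$. The right-hand side is $O(\tau)=o(\delta^2)$.
\end{proof}

\section{Stability}\label{s:stab}

\subsection{Barriers}

We call a bounded function $\phi\ge g$ on $\oO$ an \emph{upper barrier} if there are $C,\delta_0>0$ and $q:\oO\to\R^N$, with $|q|\le C$, such that
\[
\phi(x')+d\,h(x')\le\phi(x)+q(x)\cdot w+\tfrac C2|w|^2
\]
for all moves with $|w|\le\delta_0$. A \emph{lower barrier} is a bounded function $\phi\le g$ which satisfies the reverse inequality, with $-\frac C2|w|^2$ in place of $\frac C2|w|^2$. In both cases we set
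\[
C_1=a(C+1)+b(C+1),\qquad c(t)=(1+\norm\phi)\big(e^{2C_1(T-t)}-1\big).
\]

\begin{lemma}\label{barrier}
Let the parameters be admissible and let $\eps$ be small. If $\phi$ is an upper barrier, then $U^\eps(x,z,t)<0$ for $z>\phi(x)+c(t)$. If $\phi$ is a lower barrier, then $U^\eps(x,z,t)>0$ for $z<\phi(x)-c(t)$.
\end{lemma}

\begin{proof}
Both claims hold at time $T$. We argue by backward induction. For $\tau C_1\le1/2$, the maps $z\mapsto z\pm\tau C_1(1+|z|)$ are increasing, and
\begin{equation}\label{gronwall}
c(t)-\tau C_1\big(1+\norm\phi+c(t)\big)\ge c(t+\tau).
\end{equation}

Let $\phi$ be an upper barrier, let $z>\phi(x)+c(t)$, and let $(p,\Gamma)$ be any control. We look for a move with $z'>\phi(x')+c(t+\tau)$. Put $K=\norm\phi+c(0)$. If $z>K+1$, take $w=0$. Then $z'\ge z-\tau(a(P)+b(R))(1+z)>K$ for small $\eps$. Otherwise $|z|\le K+1$. Proposition~\ref{cons}, with $q=q(x)$, $X=CI$ and $\eta=1$, gives a move such that
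\[
z'\ge z+q(x)\cdot w+\tfrac C2|w|^2-d\,h(x')-\tau C_1(1+|z|)\ge z-\tau C_1(1+|z|)+\phi(x')-\phi(x).
\]
By \eqref{gronwall}, this exceeds $\phi(x')+c(t+\tau)$.

Now let $\phi$ be a lower barrier and let $z<\phi(x)-c(t)$. Helen plays $(q(x),-CI)$. For every move,
\[
z'\le z+\tau C_1(1+|z|)+\phi(x')-\phi(x)<\phi(x')-c(t+\tau).\qedhere
\]
\end{proof}

\begin{prop}\label{stab}
If $\Omega$ is tame and the parameters are admissible, then $u^\eps$ and $v^\eps$ are uniformly bounded for small $\eps$, and $\ou(\cdot,T)=\uv(\cdot,T)=g$.
\end{prop}

\begin{proof}
Fix $x_0\in\oO$ and $\sigma>0$. Choose a smooth function $G$ on $\R^N$, bounded together with its derivatives, such that $G\ge g$ on $\oO$ and $G(x_0)\le g(x_0)+\sigma$. Put $A=1+\norm h+\norm{DG}$, and take $\psi$ from Definition~\ref{deftame} with $\eta=\sigma/A$. Then
\[
(G+A\psi)(x')+d\,h(x')\le G(x+w)+A\big(\psi(x')+d\big).
\]
By Taylor's formula and \eqref{tame}, $G+A\psi$ is an upper barrier. Lemma~\ref{barrier} gives $u^\eps\le G+\sigma+c(t)$. This is a uniform upper bound, and it shows that $\ou(x_0,T)\le g(x_0)+2\sigma$. The lower bounds follow in the same way from the lower barrier $G-A\psi$, where now $G\le g$ and $G(x_0)\ge g(x_0)-\sigma$.
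\end{proof}

\subsection{Proof of Theorem \ref{thA}(ii)}

Here $a=b=1$. Let $\eta>0$ be a value for which Definition~\ref{deftame} fails. Fix an integer $k\ge1$, and take $\delta=k^{-2}$ and $P=R=k$. When $n$ rounds remain we have $U^\eps=V_n(x)-z$, where $V_0=0$ and
\[
V_{n+1}(x)=\max_{(p,\Gamma)}\min_{(w,x')}\big[V_n(x')-d-p\cdot w-\tfrac12\langle\Gamma w,w\rangle\big].
\]
The functions $V_n$ do not depend on $\eps$. The choice $w=0$ shows that $V_{n+1}\le V_n$.

Suppose that $V_n\ge-\eta$ for all $n$. Then $\psi=-\lim V_n$ takes values in $[0,\eta]$. For each $x$, let $(p,\Gamma)$ be a limit point of the optimal controls at $x$. Passing to the limit gives
\[
\psi(x')+d\le\psi(x)-p\cdot w+\tfrac k2|w|^2
\]
for every move. This is \eqref{tame}, a contradiction.

So there are $n_k$ and $x_k$ with $V_{n_k}(x_k)<-\eta$. Choose $\eps_k\downarrow0$ with $n_k\eps_k^2\le T/k$ and $\eps_k^2\le k^{-5}$, and use the $k$-th set of parameters for $\eps\in(\eps_{k+1},\eps_k]$. These parameters are admissible, and $v^{\eps_k}(x_k,T-n_k\eps_k^2)<-\eta$. Hence $\uv(x_0,T)\le-\eta$ at any limit point $x_0$ of $(x_k)$. \qed

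\section{Convergence without a comparison principle}\label{s:nocomp}

In this section $\Omega$ is bounded and $f$ is nondecreasing in $z$, so that $u^\eps=v^\eps$. Both theorems will follow from one observation. Suppose that a function $u$ satisfies
\begin{equation}\label{sandwich}
u\le\uv\qquad\text{and}\qquad\limsup_{\eps\to0}\ \sup_{\oO\times[0,T]}(u^\eps-u)\le0 .
\end{equation}
Then $\uv\le\liminf u^\eps\le\limsup u^\eps\le u\le\uv$ at every point. So $u^\eps\to u=\uv$, and therefore $\ou\ge u^*$. The second condition in \eqref{sandwich} also gives $\ou\le u^*$. Thus \eqref{sandwich} implies \eqref{concl}.

\subsection{Tame domains}

Let $u_k^\eps$ be the value function for the fixed parameters $\delta=k^{-2}$, $P=R=k$. Choose $\bar\eps_k>0$ with $\bar\eps_k^{\,2}(a(2k)+b(2k))\le k^{-5}$. Any sequence of these games with $k\to\infty$ and $\eps\le\bar\eps_k$ is admissible. Proposition~\ref{stab} and the compactness of $\oO$ therefore give a constant $M$ and, for each $\sigma>0$, numbers $k_\sigma$ and $t_\sigma>0$ such that
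\begin{equation}\label{layer}
|u_k^\eps|\le M,\qquad |u_k^\eps(x,t)-g(x)|\le\sigma\ \text{ for }t\ge T-t_\sigma,
\end{equation}
whenever $k\ge k_\sigma$ and $\eps\le\bar\eps_k$.

The key fact is that shortening the time step cannot help Helen, up to a small error. No geometry enters its proof, because the two games are compared at the same position.

\begin{lemma}\label{refine}
Let $\sigma>0$ and $k\ge k_\sigma$. There are $r,\eps_0>0$ such that
\[
u_k^\eps(x,t)\le u_k^{\eps'}(y,s)+(3+T)\sigma\qquad\text{if }\ \eps\le\eps'\le\eps_0\ \text{ and }\ |x-y|+|t-s|\le r.
\]
\end{lemma}

\begin{proof}
Write $u=u_k^\eps$, $u'=u_k^{\eps'}$ and $\tau'=\eps'^2\ge\tau$. Choose $\rho\in(0,1]$ so small that $4M\rho\le t_\sigma^2$ and
\[
|f(t,x,z,p,\Gamma)-f(s,x,z,p,\Gamma)|\le\sigma/2\qquad\text{if }(t-s)^2\le4M\rho,\ |z|\le M,\ |p|\le k,\ \norm\Gamma\le k .
\]
For $t$ and $s$ in the respective grids, set
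\[
\Psi(x,t,s)=u(x,t)-u'(x,s)-\frac{(t-s)^2}{2\rho}-\sigma(T-t).
\]
We claim that $\Psi\le2\sigma$ if $\eps'\le\bar\eps_k$ and $\tau'<\sigma\rho/8$.

Suppose not. Choose a point where $\Psi>2\sigma$ and $\Psi>\sup\Psi-\tau^2$. There $(t-s)^2\le4M\rho$, so \eqref{layer} excludes both $t=T$ and $s=T$. Let $(p,\Gamma)$ be the control given by Lemma~\ref{dpp}(i) for $u$ at $(x,t)$, and put
\[
F=f(t,x,u(x,t),p,\Gamma),\qquad F'=f(s,x,u'(x,s),p,\Gamma),\qquad A=(t-s)/\rho .
\]
Since $u'(x,s)<u(x,t)$, the monotonicity of $f$ gives $F'\le F+\sigma/2$.

The move $w=0$ gives $\tau F\le u(x,t+\tau)-u(x,t)$. Combining this with $\Psi(x,t+\tau,s)\le\Psi(x,t,s)+\tau^2$, we obtain
\begin{equation}\label{AF}
A\ge F+\sigma-2\tau'/\rho .
\end{equation}
Next let $(w,x')$ be the move given by Lemma~\ref{dpp}(ii) for $u'$ at $(x,s)$, against the same control. We subtract the inequality for $u'$ from the inequality for $u$. The terms containing $w$ and $h$ cancel, and we get
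\[
u(x',t+\tau)-u'(x',s+\tau')\ge u(x,t)-u'(x,s)+\tau F-\tau'F'.
\]
Combining this with $\Psi(x',t+\tau,s+\tau')\le\Psi(x,t,s)+\tau^2$ gives
\[
\tau F-\tau'F'+(\tau'-\tau)A+\sigma\tau\le2\tau'^2/\rho .
\]
Since $\tau'\ge\tau$, we may insert \eqref{AF}. This yields $F-F'+\sigma\le4\tau'/\rho<\sigma/2$, a contradiction. The claim is proved.

It remains to move the position. For a grid time $t<T$ and $y\in\oO$ with $|y-x|\le\delta$, Lemma~\ref{dpp}(i) with $w=y-x$ gives
\[
u(x,t)\le u(y,t+\tau)+2k|x-y|+\tau(1+M)(a(k)+b(k)).
\]
For $t=T$ we use the uniform continuity of $g$ instead. Together with the claim, this proves the lemma for small $r$ and $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $W_k$ be the upper relaxed limit of $u_k^\eps$ as $\eps\to0$. By Lemma~\ref{dpp}(iii), $W_k$ is nondecreasing in $k$. Put $u=\lim_kW_k$. For $k\ge k_\sigma$, letting $\eps\to0$ in Lemma~\ref{refine} gives
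\begin{equation}\label{Wk}
W_k(x,t)\le u_k^{\eps'}(y,s)+(3+T)\sigma\qquad\text{if }\eps'\le\eps_0,\ |x-y|+|t-s|<r.
\end{equation}
For any admissible parameters and fixed $k$, we have $u^{\eps'}\ge u_k^{\eps'}$ when $\eps'$ is small. So \eqref{Wk} gives $\uv\ge W_k-(3+T)\sigma$. Letting $k\to\infty$ and then $\sigma\to0$, we obtain $\uv\ge u$.

By \eqref{Wk} we also have $W_k(x,t)\le W_k(y,s)+(3+T)\sigma$ if $|x-y|+|t-s|<r$. By the definition of $W_k$, each $(x,t)$ has a neighborhood on which $u_k^\eps\le W_k(x,t)+\sigma$ for small $\eps$. By compactness, $u_k^\eps\le W_k+(4+T)\sigma$ everywhere for small $\eps$. We can therefore choose $\eps_k\downarrow0$, with $\eps_k\le\bar\eps_k$, such that
\[
\sup_{\eps\le\eps_k}\ \sup_{\oO\times[0,T]}(u_k^\eps-W_k)^+\to0\qquad\text{as }k\to\infty.
\]
Let $\kappa(\eps)=\max\{k:\eps\le\eps_k\}$. Under \eqref{kappa}, Lemma~\ref{dpp}(iii) gives $u^\eps\le u^\eps_{\kappa(\eps)}\le u+o(1)$ uniformly. Thus \eqref{sandwich} holds. The parameters $\delta=\kappa^{-2}$, $P=R=\kappa$ are admissible and satisfy \eqref{kappa}. The remaining assertions follow from Theorem~\ref{thA}(i).
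\end{proof}

\subsection{The minimal supersolution}\label{s:min}

Helen's controls define paraboloids which are almost classical subsolutions. They can be compared with an arbitrary supersolution directly, without doubling the variables.

\begin{prop}\label{below}
Under the hypotheses of Theorem~\ref{thD}, including \eqref{slow}, every viscosity supersolution $v$ of \eqref{pde} satisfies $\limsup_{\eps\to0}\sup(u^\eps-v)\le0$.
\end{prop}

\begin{proof}
By Section~\ref{s:tame}, $\Omega$ is tame and Proposition~\ref{arc} applies to it. Multiplying the function given there by a small constant, we get a smooth function $\psi\ge0$ with
\[
\psi,\ |D\psi|,\ \norm{D^2\psi}\le\tfrac12,\qquad D\psi(x)\cdot\nu\ge c_0>0\ \text{ on }\cN .
\]
Fix $M\ge1+|\min v|+\sup|u^\eps|$, valid for all small $\eps$. By \eqref{slow} we can choose $\Lambda=\Lambda_\eps\to\infty$ such that
\[
\Lambda\ge1+\sup_{Z(M)}|f|,\qquad\Lambda\tau=o(\eta\delta^2).
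\]

For each $x\in\oO$ and each grid time $t<T$, fix a control $(p,\Gamma)$ as in Lemma~\ref{dpp}(i). Put
\[
F=f(t,x,u^\eps(x,t),p,\Gamma),\qquad\pi(w)=u^\eps(x,t)+p\cdot w+\tfrac12\langle\Gamma w,w\rangle .
\]
Every move from $x$ satisfies
\begin{equation}\label{H}
\pi(w)+\tau F-d\,h(x')\le u^\eps(x',t+\tau).
\end{equation}
Let $\theta$ be a smooth function with $\theta(t)=0$ such that $\theta'=\Lambda$ on $(-\infty,t-\tau]$, $\theta'=F-\eta$ on $[t,\infty)$, and $F-\eta\le\theta'\le\Lambda$ everywhere. Then
\begin{equation}\label{theta}
|\theta(s)-\Lambda(s-t)|\le2\Lambda\tau\qquad\text{for }s\le t+\tau .
\end{equation}
On the set $D_{x,t}=\{(y,s):y\in\oO,\ |y-x|\le\delta/2,\ 0\le s\le t+\tau\}$ we define
\[
Q_{x,t}(y,s)=\pi(y-x)-\tfrac\eta8|y-x|^2+\theta(s).
\]
Fix $\sigma>0$ and put $V(y,s)=v(y,s)+\eta\psi(y)+\sigma(1+T-s)$. We claim that, for small $\eps$,
\begin{equation}\label{claim}
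Q_{x,t}\le V\ \text{ on }D_{x,t},\qquad\text{for all }(x,t).
\end{equation}

This claim implies the proposition. Indeed, if $s\in(t-\tau,t]$ with $t<T$, then
\[
u^\eps(x,s)\le Q_{x,t}(x,s)+\Lambda\tau\le v(x,s)+\sigma(1+T)+o(1).
\]
If $s\in(T-\tau,T]$, then $u^\eps=g$. In that case we use that, by lower semicontinuity and compactness,
\begin{equation}\label{nearT}
v(y,s)\ge g(y)-\sigma/2\qquad\text{for all $y\in\oO$, when $s$ is close to $T$.}
\end{equation}

Suppose that \eqref{claim} fails along a sequence $\eps\to0$. The supremum $m$ of $Q_{x,t}-V$, over all $(x,t)$ and all points of $D_{x,t}$, is then positive and finite. Choose $(x,t)$, and a maximum point $(y,s)$ of $Q_{x,t}-V$ on $D_{x,t}$, such that
\begin{equation}\label{nearmax}
(Q_{x,t}-V)(y,s)>\max(0,m-\eta\tau).
\end{equation}
From now on $p,\Gamma,F,\pi,\theta$ refer to this pair $(x,t)$.

\textbf{Step 1: $s<t+\tau<T$.} By \eqref{slow} and \eqref{theta},
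\begin{equation}\label{vlow}
v(y,s)<Q_{x,t}(y,s)\le u^\eps(x,t)+\Lambda(s-t)+o(\eta).
\end{equation}
Since $\Lambda\to\infty$ and $s\le t+\tau$, it follows that $s-t\to0$. Next, \eqref{H} with $w=y-x$ gives
\[
Q_{x,t}(y,s)\le u^\eps(y,t+\tau)+\theta(s)-\tau F .
\]
If $t+\tau=T$, the right-hand side is at most $g(y)+4\Lambda\tau$. By \eqref{nearT} this is less than $V(y,s)$, which contradicts \eqref{nearmax}. If $s=t+\tau<T$, the right-hand side equals $Q_{y,s}(y,s)-\eta\tau$. Then $(Q_{y,s}-V)(y,s)>m$, again a contradiction.

\textbf{Step 2: $|y-x|<\delta/2$.} Let $(w,x')$ be a move from $x$ with $|x'-y|\le\delta/2$. Then $(y,s)\in D_{x',t+\tau}$. By \eqref{theta} and \eqref{H},
\begin{align*}
Q_{x',t+\tau}(y,s)&\ge u^\eps(x',t+\tau)-2P|x'-y|+\Lambda(s-t)-3\Lambda\tau\\
&\ge\pi(w)-d\,h(x')-2P|x'-y|+\Lambda(s-t)-4\Lambda\tau .
\end{align*}
By \eqref{nearmax}, the left-hand side is less than $Q_{x,t}(y,s)+\eta\tau$. Using \eqref{theta} once more, we find
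\begin{equation}\label{key}
\pi(w)-\pi(y-x)-d\,h(x')-2P|x'-y|+\tfrac\eta8|y-x|^2\le7\Lambda\tau=o(\eta\delta^2).
\end{equation}
The move $w=y-x$, $x'=y$ now gives $|y-x|=o(\delta)$.

\textbf{Step 3: if $y\in\partial\Omega$, then $p\cdot\nu\le h(y)+o(\eta)$ uniformly for $\nu\in\cN(y)$.} Take $w=y-x+\frac\delta2\nu$ and $x'\in\Pi(y+\frac\delta2\nu)$. Since $y\in\oO$, we have $|x'-y-\frac\delta2\nu|\le\frac\delta2$. Hence $|x'-y|\le\delta$ and $|x'-y|^2\le\delta\,(x'-y)\cdot\nu$. By \eqref{subsmooth},
\[
|d-\tfrac\delta2|\le|x'-y|\le\delta\,\omega(\delta).
\]
It follows that $d\,h(x')=\frac\delta2h(y)+O(\delta\omega(\delta))$. Also $\pi(w)-\pi(y-x)\ge\frac\delta2\,p\cdot\nu-R\delta^2$. So \eqref{key} and \eqref{slow} give
\[
\tfrac\delta2\big(p\cdot\nu-h(y)\big)\le R\delta^2+O(P\delta\omega(\delta))+7\Lambda\tau=o(\eta\delta).
\]

\textbf{Step 4: conclusion.} Let $\phi(y,s)=Q_{x,t}(y,s)-\eta\psi(y)-\sigma(1+T-s)$. By Steps 1 and 2, $v-\phi$ has a local minimum at $(y,s)$ relative to $\oO\times[0,T]$, and $s<T$. At this point
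\[
D\phi=p-\eta D\psi(y)+o(\eta),\qquad |D\phi-p|\le\eta,\qquad\norm{D^2\phi-\Gamma}\le\eta .
\]
If $y\in\partial\Omega$, Step 3 gives $D\phi\cdot\nu\le h(y)-c_0\eta+o(\eta)<h(y)$ for all $\nu\in\cN(y)$. So in every case the supersolution property of $v$ yields
\[
\theta'(s)+\sigma\le f\big(s,y,v(y,s),D\phi,D^2\phi\big).
\]
By \eqref{vlow} we have $v(y,s)\le u^\eps(x,t)+\eta$, and in particular $|v(y,s)|\le M$. If $s\le t-\tau$, then $\theta'(s)=\Lambda$, and the inequality is impossible. Otherwise $|s-t|\le\tau\le\eta$. Since $f$ is nondecreasing in $z$, we then obtain
\[
F-\eta+\sigma\le f\big(s,y,u^\eps(x,t)+\eta,D\phi,D^2\phi\big)\le F+\osc(M,\eta).
\]
This contradicts \eqref{slow} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Parameters satisfying \eqref{slow} exist by Remark~\ref{rem}. For any such parameters, $\uv$ is a supersolution by Theorems \ref{thA}(i) and \ref{thB}(ii). By Proposition~\ref{below}, $\uv\le v$ for every supersolution $v$. So $u=\uv$ is the minimal supersolution. Proposition~\ref{below} with $v=u$ then gives \eqref{sandwich}.
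\end{proof}

\section{Tame domains}\label{s:tame}

\subsection{Proof of Theorem \ref{thB}(i)}

Let $r$ be the radius of the balls, and let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Given $\eta>0$, choose a smooth nondecreasing function $\chi:\R\to[0,\eta]$ which is constant on $(-\infty,-r/4]$ and has slope $1$ near $0$. Put $\psi=\chi\circ\rho$ on $\R^N$. For small $|w|$, every move satisfies $\psi(x')+d=\psi(x+w)$.

If $\rho(x)\le-r/2$, then $\psi$ is constant on $B(x,r/4)$, and we take $q(x)=0$. Otherwise, let $\bar x$ be a boundary point nearest to $x$, and let $B(c,r)\subset\Omega$ be an interior ball at $\bar x$. Because there is also an exterior ball at $\bar x$, the point $x$ lies on the segment $[c,\bar x]$. Hence $\psi(y)\le\chi(|y-c|-r)$ for all $y$, with equality at $y=x$. Since $|x-c|\ge r/2$, the first two derivatives of the right-hand side are bounded near $x$, uniformly in $x$. Taylor's formula gives \eqref{tame}. \qed

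\subsection{Normal arcs}

A \emph{normal arc} is a Lipschitz curve $\xi:[0,l]\to\partial\Omega$, with $l>0$, such that $\xi'(s)\in\conv\cN(\xi(s))$ for almost every $s$.

\begin{prop}\label{arc}
Let $\Omega$ be a bounded domain with no normal arc. For every $\eta>0$ there is a smooth function $\psi:\R^N\to[0,\eta]$, with bounded derivatives, such that $D\psi(x)\cdot\nu\ge2$ for all $(x,\nu)\in\cN$. In particular $\Omega$ is tame.
\end{prop}

\begin{proof}
For $k\ge1$ and $x\in\R^N$ define
\[
V_k(x)=\sup\int_0^l\Big(3-k\dist\big((\xi(s),\xi'(s)),\cN\big)\Big)\,ds\ \ge0 .
\]
The supremum is over all $l\ge0$ and all Lipschitz curves $\xi:[0,l]\to\R^N$ of unit speed with $\xi(l)=x$. We claim that $V_k\le\eta$ everywhere for some $k$.

If not, then for each $k$ some curve has integral greater than $\eta$, and hence length greater than $\eta/3$. Cut it into pieces with lengths in $[\eta/3,2\eta/3]$. The integral over one of these pieces is nonnegative. Keeping the initial part of that piece, we obtain unit speed curves $\xi_k$ on $[0,\eta/3]$ with
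\[
\int_0^{\eta/3}\dist\big((\xi_k,\xi_k'),\cN\big)\,ds\le\frac{2\eta}k .
\]
Along a subsequence, $\xi_k$ converges uniformly to a curve $\xi$ in $\partial\Omega$, $\xi_k'$ converges weakly in $L^2$ to $\xi'$, and the integrand tends to $0$ almost everywhere. For almost every $s$, all limit points of $\xi_k'(s)$ then belong to $\cN(\xi(s))$. By Mazur's lemma, $\xi'(s)\in\conv\cN(\xi(s))$ almost everywhere. So $\xi$ is a normal arc, a contradiction.

Fix $k$ with $V_k\le\eta$. Extending curves by a segment shows that $V_k$ is locally Lipschitz. It also shows that
\[
V_k(y+s\nu)\ge V_k(y)+2s\qquad\text{if }(x,\nu)\in\cN,\quad |y-x|\le\tfrac1{2k},\quad 0\le s\le\tfrac1{2k}.
\]
A mollification of $V_k$ at a scale smaller than $1/(2k)$ is the required function $\psi$.

Finally, for a move with $d>0$ we have $x+w=x'+d\nu$ with $(x',\nu)\in\cN$. Hence $\psi(x')+d\le\psi(x+w)$ when $|w|$ is small. This gives \eqref{tame} with $q=D\psi$.
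\end{proof}

\subsection{Proof of Theorem \ref{thB}(ii)}

We show that there is no normal arc in any of the four cases. Suppose that $\xi$ is one. After shortening it, we may assume that it lies in a chart where $\Omega=\{x_N>\Phi(\tilde x)\}$. Here $\tilde x=(x_1,\dots,x_{N-1})$ and $\Phi$ is $L$-Lipschitz with $L>0$.

If $x\in\Pi(x+d\nu)$ with $d>0$, then $\zeta\cdot\nu\le0$ for every direction $\zeta$ such that $x+s\zeta\in\oO$ for small $s>0$. We apply this to the directions $(\tilde\zeta,L|\tilde\zeta|)$ and pass to the limit. All limiting unit normals in the chart thus satisfy $|\tilde\nu|\le-L\nu_N$, and so $\nu_N\le-(1+L^2)^{-1/2}$. Therefore
\begin{equation}\label{cone}
|\tilde\xi'|\le L|\xi_N'|\quad\text{and}\quad\xi_N'<0\qquad\text{almost everywhere.}
\end{equation}

(a) Let $\xi$ be differentiable at $s$. Applying \eqref{subsmooth} on both sides of $s$ gives $\xi'(s)\cdot\nu=0$ for all $\nu\in\cN(\xi(s))$. Hence $|\xi'|^2=0$ almost everywhere, which contradicts \eqref{cone}.

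(b) The hyperplanes containing the facets divide $\R^N$ into finitely many relatively open cells. For almost every $s$, the vector $\xi'(s)$ is parallel to the cell containing $\xi(s)$. Near $\xi(s)$, the set $\oO$ is invariant under small translations along that cell. So $\xi'(s)$ is orthogonal to $\cN(\xi(s))$, and we conclude as in (a).

(c) Since $\xi_N=\Phi(\tilde\xi)$, we have $|\xi_N'|\le L|\tilde\xi'|\le L^2|\xi_N'|$. This contradicts \eqref{cone} if $L<1$.

(d) By \eqref{cone}, $\xi_2=\Phi(\xi_1)$ is strictly decreasing. So $\xi_1$ is injective, and after a reflection we may assume that it is increasing. Then $\Phi$ is decreasing on the interval $J=\xi_1((0,l))$. At the boundary points lying over $J$, the direction $e_1$ therefore points into $\oO$. Hence all limiting normals at these points have $\nu_1\le0$. It follows that $\xi_1'\le0$ almost everywhere, a contradiction. \qed

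\section{Some counterexamples}\label{s:ex}

\subsection{A Lipschitz domain with constant 1}

By Theorem~\ref{thA}(i), the next result implies Theorem~\ref{thB}(iii). It applies to $f=0$ with all admissible parameters. It also applies to the heat equation with the powers \eqref{powers} when $\gamma<2\alpha$.

\begin{prop}
Let $N\ge3$. There is a bounded Lipschitz domain with constant $1$, with $0\in\partial\Omega$, which has the following property. If $g=0$, $h=-1$, and the parameters are admissible and satisfy $\tau(a(P)+b(R))=o(\delta^2)$, then $\uv(0,T)\le-1/10$.
\end{prop}

\begin{proof}
\textbf{Step 1: the domain.} Write $x=(x_1,x_2,x_3)\in\R\times\R^{N-2}\times\R$, let $e_1,e_3$ be the unit vectors along $x_1$ and $x_3$, and fix a unit vector $e\in\R^{N-2}$. The set
\[
\mathcal C=\{\zeta:\zeta_1\ge0,\ \zeta_3\ge0,\ |\zeta_2|^2\le2\zeta_1\zeta_3\}
\]
is the circular cone with axis $e_1+e_3$ and half-angle $\pi/4$. For $k\ge1$ put $\ell_k=4^{-k}$ and $r_k=\ell_k^2$. Define
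\[
x_{k,i}=(i\ell_k,\ 8\cdot2^{-k}e,\ -ir_k)\quad(1\le i\le4^k),\qquad E=\{x_3\ge0\}\cup\bigcup_{k,i}(x_{k,i}+\mathcal C).
\]
The cones of the $k$-th row lie in $\{x_3\ge-\ell_k\}$, so $E$ is closed. Since $E+\mathcal C\subset E$, the set $E$ is the epigraph, in the direction $e_1+e_3$, of a $1$-Lipschitz function $\Phi$ with $\Phi(0)=0$.

Truncate $\Phi(\tilde y)$ between $-(40-|\tilde y|)^+$ and $(40-|\tilde y|)^+$. The result is $1$-Lipschitz, has compact support, and equals $\Phi$ for $|\tilde y|\le20$. Take a bounded smooth convex domain which contains the cylinder $\{|\tilde y|<50\}\times(0,50)$ and has the base of this cylinder in its boundary. Replace this base by the graph of the truncated function. We obtain a bounded Lipschitz domain $\Omega$ with constant $1$, and $\oO$ coincides with $E$ in $B(0,20)$.

\textbf{Step 2: $\Pi(x_{k,i}-\frac{r_k}4e_1)=\{x_{k,i}\}$.} It suffices to show that every $y\in E$ with $|y-x_{k,i}|<r_k$ satisfies $y_1\ge i\ell_k$.

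We have $y_3<-(i-1)r_k\le0$. So $y$ belongs neither to the half-space nor to a cone $x_{k,j}+\mathcal C$ with $j<i$. Suppose that $\zeta=y-x_{m,j}\in\mathcal C$ with $m\ne k$. Then $\zeta_1\le2$ and $\zeta_3\le\ell_m$, so $|\zeta_2|\le2\cdot2^{-m}$. But $|\zeta_2|\ge8|2^{-k}-2^{-m}|-r_k\ge3\cdot2^{-m}$, a contradiction. Thus $y\in x_{k,j}+\mathcal C$ for some $j\ge i$, and $y_1\ge i\ell_k$.

\textbf{Step 3: Mark's strategy.} For small $\eps$, choose $k$ with $\ell_k\le\delta/2<4\ell_k$, and write $\ell=\ell_k$ and $r=r_k$. When $|z|\le1/10$ we have $\tau|f|=o(r)$. At the position $x_{k,i}$, Mark answers the control $(p,\Gamma)$ as follows.
\begin{itemize}
\item If $p_1\le1/2$, he plays $w=-\frac r4e_1$. By Step 2 the position does not change and $d=r/4$. The debt increases by at least $r/8-Rr^2-o(r)\ge r/16$.
\item If $p_1>1/2$, he plays $w=x_{k,i+1}-x_{k,i}=\ell e_1-re_3$. The debt increases by at least $\ell/2-(P+R)\ell^2-o(r)\ge\ell/4$.
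\end{itemize}
Start from $x_{k,1}$ with a debt $z\ge-1/10$ at time $t_\eps=T-4\tau/r$. Note that $t_\eps\to T$, since $\tau=o(\delta^2)$. Mark uses this strategy until the debt reaches $1/10$. This takes at most $4/r$ rounds. He does not run past the end of the row, because $4^k-1$ moves of the second kind add at least $(1-\ell)/4\ge1/5$ to the debt.

The function $\phi=0$ is an upper barrier. By Lemma~\ref{barrier}, $U^\eps(x,z,t)<0$ whenever $z\ge1/10$ and $t\ge t_\eps$, if $\eps$ is small. Hence $U^\eps(x_{k,1},z,t_\eps)<0$ for all $z\ge-1/10$, and $v^\eps(x_{k,1},t_\eps)\le-1/10$. Since $x_{k,1}\to0$, the result follows.
\end{proof}

\subsection{Convergence when comparison fails}

In the last two examples $\Omega$ is a bounded $C^1$ domain, $T=1$, $h=0$, and $f=-B(t,x)\cdot p$ for a continuous vector field $B$. Let $u$ be the minimal supersolution given by Theorem~\ref{thD}.

Suppose that a $C^1$ curve $\xi:[0,1]\to\oO$ satisfies $\xi'=B(t,\xi)-\lambda(t)n(\xi)$, where $\lambda\ge0$ and $\lambda$ vanishes when $\xi\in\Omega$. Then
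\begin{equation}\label{traj}
u(\xi(0),0)\le g(\xi(1)).
\end{equation}
To see this, let $v$ equal $g(\xi(1))$ on the graph of $\xi$ and $\max g$ elsewhere. At a local minimum of $v-\phi$ on the graph, with $t<1$, we have $\phi_t+D\phi\cdot\xi'\le0$. This means $-\phi_t+f\ge-\lambda D\phi\cdot n$, so one of the two supersolution inequalities holds. Off the graph, $v$ is locally constant. Thus $v$ is a supersolution, and \eqref{traj} follows.

Now let $0<\mu<1$ and $\Phi(s)=|s|^{1+\mu}$. Take a bounded planar $C^{1,\mu}$ domain with
\[
\Omega\cap\{|x_1|<1\}=\{|x_1|<1,\ -1<x_2<\Phi(x_1)\},
\]
and take $B=e_2$ and $g(x)=x_1$. The equation $\xi_1'=\Phi'(\xi_1)/(1+\Phi'(\xi_1)^2)$ has a solution with $\xi_1(0)=0$ and $\xi_1(1)<0$, because $\mu<1$. The curve $\xi=(\xi_1,\Phi(\xi_1))$ is of the above type, with $\lambda=e_2\cdot n$. So $u(0,0)<0$.

On the other hand, fix $\sigma\in(0,1)$. Let $\chi$ be smooth and nondecreasing, equal to $\min g$ on $(-\infty,0]$ and to $0$ on $[\sigma,\infty)$. With $\psi$ from Proposition~\ref{arc} and $\eta>0$, put
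\[
\phi(x,t)=\chi(x_1)-\eta\psi(x)-\eta(1+\norm{D\psi})(1-t).
\]
Then $\phi(\cdot,1)\le g$ and $-\phi_t+f<0$. Also $D\phi\cdot n<0$ on $\partial\Omega$, since $n_1\le0$ wherever $\chi'(x_1)\ne0$. Hence $u-\phi$ attains its minimum at $t=1$, and $u\ge\phi$. Letting $\eta,\sigma\to0$, we get $u\ge0$ on $\{x_1>0\}$.

Thus the subsolution $u^*$ exceeds the supersolution $u$ at $(0,0)$, and the comparison principle fails. Nevertheless, by Theorem~\ref{thD} and Remark~\ref{rem}, the value functions converge to $u$ at every point for the powers \eqref{powers} with small $\beta$ and $\gamma$.

\subsection{The parameters must be restricted}

Let $\Omega=(-2,2)$ and $g(x)=x$. Define
\[
\Xi(t)=\int_0^t\sum_{j\ge1}2^{-j}\cos\big(2\pi2^{j^2}s\big)\,ds,\qquad B(t,x)=\Xi'(t)+\operatorname{sgn}(x-\Xi(t))\,|x-\Xi(t)|^{1/2}.
\]
Note that $\Xi(0)=\Xi(1)=0$ and $|\Xi'|\le1$. The curve $\xi(t)=\Xi(t)-t^2/4$ solves $\xi'=B(t,\xi)$, so $u(0,0)\le-1/4$ by \eqref{traj}. We show that $\limsup_{\eps\to0}u^\eps(0,0)\ge0$ for all admissible powers \eqref{powers}.

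Take $\tau=2^{-k^2}$ with $k$ large, and let $t<1$ be a grid time. The terms of the series with $j\ge k$ add up to $2^{1-k}$ at $t$, and their integral over $[t,t+\tau]$ is zero. The sum of the other terms varies by at most $2\pi2^{1-2k}\le2^{-k}$ on this interval. Hence
\[
\Delta:=\Xi(t+\tau)-\Xi(t)\le\tau\big(\Xi'(t)-2^{-k}\big).
\]
Let $\chi$ be smooth and nondecreasing, equal to $-2$ on $(-\infty,-4^{-k}/2]$ and to $0$ on $[0,\infty)$, with $|\chi'|,|\chi''|\le K=C\,16^k$. Then $K\le\min(P,R)$ for large $k$. Put $\phi(x,t)=\chi(x-\Xi(t))$.

Helen plays $p=\phi_x(x,t+\tau)\ge0$ and $\Gamma=-K$. If $p\ne0$, then $x-\Xi(t)\ge-4^{-k}$, and so $\tau B(t,x)\ge\Delta$. Since $\phi$ is constant near and beyond the endpoints of $\Omega$, Taylor's formula gives, for every move,
\[
z'-\phi(x',t+\tau)\le z-\phi(x,t+\tau)-\tau B(t,x)p\le z-\phi(x,t)+\tfrac12K\tau^2 .
\]
There are $1/\tau$ rounds, $\phi(0,0)=0$, and $\phi(\cdot,1)\le g+4^{-k}$. Therefore $u^\eps(0,0)\ge-K\tau/2-4^{-k}$, which tends to $0$.

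So for this continuous $f$, no admissible powers \eqref{powers} give convergence to the minimal supersolution. Now use such powers when $\eps^2=2^{-k^2}$, and parameters satisfying \eqref{slow} for all other $\eps$. We obtain admissible parameters for which $u^\eps(0,0)$ has no limit.

\begin{thebibliography}{99}

\bibitem{ADT} D. Aussel, A. Daniilidis and L. Thibault, Subsmooth sets: functional characterizations and related concepts, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1275--1301.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

\bibitem{BeS} P. Bernard and S. Suhr, Lyapounov functions of closed cone fields: from Conley theory to time functions, \emph{Comm. Math. Phys.} 359 (2018), 467--498.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Two approximations of solutions of Hamilton--Jacobi equations, \emph{Math. Comp.} 43 (1984), 1--19.

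\bibitem{D} J.-P. Daniel, A game interpretation of the Neumann problem for fully nonlinear parabolic and elliptic equations, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 1109--1165; arXiv:1204.1459.

\bibitem{TRR} F. del Teso, J. D. Rossi and J. Ruiz-Cases, A viscosity framework for dynamic programming principles and applications, arXiv:2602.09946.

\bibitem{DI} P. Dupuis and H. Ishii, On oblique derivative problems for fully nonlinear second-order elliptic partial differential equations on nonsmooth domains, \emph{Nonlinear Anal.} 15 (1990), 1123--1138.

\bibitem{FS} A. Fathi and A. Siconolfi, On smooth time functions, \emph{Math. Proc. Cambridge Philos. Soc.} 152 (2012), 303--339.

\bibitem{GL} Y. Giga and Q. Liu, A billiard-based game interpretation of the Neumann problem for the curve shortening equation, \emph{Adv. Differential Equations} 14 (2009), 201--240.

\bibitem{HL} N. Hamamuki and Q. Liu, A deterministic game interpretation for fully nonlinear parabolic equations with dynamic boundary conditions, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), article 13.

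\bibitem{Han} J. Han, Tug-of-war games associated with boundary value problems involving derivatives, arXiv:2412.01151.

\bibitem{I} H. Ishii, Perron's method for Hamilton--Jacobi equations, \emph{Duke Math. J.} 55 (1987), 369--384.

\bibitem{KS0} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to motion by curvature, \emph{Comm. Pure Appl. Math.} 59 (2006), 344--407.

\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations, \emph{Comm. Pure Appl. Math.} 63 (2010), 1298--1350.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{Yu} Y. Yu, Maximal and minimal solutions of an Aronsson equation: $L^\infty$ variational problems versus the game theory, arXiv:0906.0625.

\end{thebibliography}

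\end{document}
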